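\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newcommand{\Mc}{M_{\rm crit}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Fold-Point Scaling of the Horizon Threshold in Self-Consistent Regular Black Hole Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that semiclassical backreaction drives a regular black hole through a cascade of trapped and anti-trapped regions that ends in a horizon-free spacetime. We test this proposal against the full backreaction equations of the dilaton-gravity model in which such cascades were seen numerically. The model describes null-shell collapse with the Polyakov stress tensor, for a class of cores that includes Bardeen's. We prove that the solution is globally smooth for every shell mass $M$ and every subcritical coupling $\mu\propto\hbar$, and that it is never horizon-free if $M$ is at least the classical extremal mass $\Mc$. We then locate the threshold at weak coupling. The supremum of the masses with horizon-free evolution is $M_*=\Mc-(j_{0,1}^2-1)\gamma\mu^2+o(\mu^2)$, where $j_{0,1}$ is the first zero of the Bessel function of order zero and $\gamma$ is an explicit constant of the fold at which the static horizons merge. Backreaction therefore obstructs escape even for some superextremal shells that are never trapped. For the Bardeen core we also prove that an anti-trapped region forms on both sides of the threshold. No closure, adiabatic ansatz or numerical input is used.
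\end{abstract}

\maketitle

\section{Introduction}

Regular black holes~\cite{Bardeen,Hayward} have a smooth core bounded by an inner horizon. This horizon amplifies classical perturbations~\cite{PI} and the renormalized stress-energy tensor (RSET) of quantum fields~\cite{BBCG,CDLV}. In numerical solutions with the Polyakov RSET, the trapped region disappears in finite advanced time and an anti-trapped region forms~\cite{BFK1,BFK2,BHS}. Arrechea, Liberati and Spadafora~\cite{ALS} explained this on fixed backgrounds, and suggested that the exchange may repeat until no horizon is left. Hoang~\cite{Hoang} proved that the static surface gravity vanishes as $(M-\Mc)^{1/2}$ at the fold where the two horizons merge, and built a postulated recursion for the cascade on this scaling. Both papers leave the outcome of the self-consistent evolution open.

The evidence on that outcome is divided. Barenboim, Frolov and Kunstatter (BFK)~\cite{BFK1,BFK2} report final states without Cauchy horizons for microscopic Bardeen black holes, and ask whether a transition occurs at some larger mass. Earlier simulations indicated extremal remnants~\cite{LO}, and extrapolation of the charged simulations of Ref.~\cite{BHS} suggests incomplete light rays. Easson~\cite{Easson} classified possible endpoints in a related model, assuming forms for the late-time asymptotics. General quantum singularity theorems~\cite{Wall,EN} assume a generalized second law and a quantum trapped surface, and do not say which collapses produce one. A classical singularity theorem for theories with regular black holes is also available~\cite{DF}, but it uses the null energy condition, which the RSET violates.

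The present paper treats the BFK equations analytically and has three results. First, the solution is globally smooth, and no shell with $M\ge\Mc$ has a horizon-free future, however many transitions occur on the way. Second, at weak coupling the threshold lies below $\Mc$ by an amount of order $\hbar^2$, which we compute. This is the main result. It includes a proof that solutions just below the threshold are horizon-free. Third, an anti-trapped region forms in the self-consistent solutions near the fold.

Several ingredients are borrowed. The field redefinition of Sec.~\ref{sec:rset} is of the type used in Refs.~\cite{BC,RST}. The convexity behind the first result is a form of restricted quantum focusing~\cite{SM}, which is known in Jackiw--Teitelboim (JT) gravity~\cite{Franken}, and we use it in the spirit of Wall's theorem~\cite{Wall}. Exponential relaxation and Bessel functions are familiar from evaporation in JT gravity~\cite{FNN,EMV,AEMM}. What we add to that picture is a controlled derivation from asymptotically flat collapse, including an order-one matching correction that changes the threshold.

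Section~\ref{sec:model} defines the model and Sec.~\ref{sec:rset} collects exact identities. Section~\ref{sec:global} proves the global result. Section~\ref{sec:fold} derives the threshold from a scaling limit, which is proved in Sec.~\ref{sec:estimates}. Section~\ref{sec:examples} treats two examples and compares with earlier work. Section~\ref{sec:conclusions} concludes.

\section{Regular Black Hole Backgrounds and the Collapse Problem}
\label{sec:model}

The gravitational Lagrangian of Ref.~\cite{BFK2} is $\Phi R+\Phi''(\nabla r)^2+\Phi''$, with $\Phi=\Phi(r)$. Its vacuum solutions have metric function $1-2M/J(r)$, where $J=\Phi'$. We assume that $k\equiv1/J$ has the following properties:
\begin{enumerate}
\item[(i)] $k$ is smooth on $[0,\infty)$, and $k(0)=k'(0)=0<k''(0)$;
\item[(ii)] $k'$ has exactly one positive zero $r_0$, and $k''(r_0)<0$;
\item[(iii)] $k=1/r+O(r^{-2})$ at infinity, and this expansion may be differentiated.
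\end{enumerate}
These express a de Sitter core, a nondegenerate fold and asymptotic flatness. The Bardeen choice $J=(r^2+g^2)^{3/2}/r^2$ satisfies them. We write
\begin{equation}
\label{eq:gamma}
\Mc=\tfrac12J(r_0),\qquad f=1-2\Mc k,\qquad \gamma=\frac{J''(r_0)}{16\Mc^2}.
\end{equation}
Thus $f$ always denotes the \emph{extremal} metric function.

For the metric $-e^{2\rho}du\,dv$ and $N$ conformal scalars in the in-vacuum, the field equations are [Eq.~(21) of Ref.~\cite{BFK2}]
\begin{equation}
\label{eq:BFK}
\begin{gathered}
Jr_{uv}+J'\big(r_ur_v+\tfrac14e^{2\rho}\big)=-2\mu\rho_{uv},\qquad
2J\rho_{uv}+2J'r_{uv}+J''\big(r_ur_v+\tfrac14e^{2\rho}\big)=0,\\
J(2\rho_ur_u-r_{uu})=2\mu(\rho_{uu}-\rho_u^2),\qquad
J(2\rho_vr_v-r_{vv})=2\mu(\rho_{vv}-\rho_v^2),
\end{gathered}
\end{equation}
with $\mu=N\hbar/24$. We take $0<\mu<\mu_{\rm crit}\equiv1/(2\max(-k'))$, the range in which the principal part never degenerates. For Bardeen, $\mu_{\rm crit}\simeq6.56g^2$~\cite{BFK2}.

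A null shell of mass $M$ falls into flat space along $v=0$. We label each outgoing ray by the radius $s=-u/2$ at which it crosses the shell, so that
\begin{equation}
\label{eq:data}
r=s,\qquad\rho=0\qquad\text{at }v=0.
\end{equation}
Nothing else enters from past null infinity; see Eq.~\eqref{eq:scri} below. These data determine the quadrant $\{s>0,\ v\ge0\}$, which no boundary condition at the center can influence.

The affine parameter of an outgoing ray is $\int e^{2\rho}dv$. We call the solution \emph{horizon-free} if every outgoing ray has infinite affine length and reaches $r=\infty$. This is the end state proposed in Refs.~\cite{BFK1,BFK2}.

\section{RSET Backreaction and Its Exact Identities}
\label{sec:rset}

Set $D=\partial_v$, and define
\begin{equation}
h=\sqrt{1+2\mu k'},\qquad H=Jh=\sqrt{J^2-2\mu J'},\qquad \Omega=\int H\,dr,\qquad S=\Phi+2\mu\rho .
\end{equation}
The map $r\mapsto\Omega$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb R$. The field $S$ plays the role of a generalized entropy, although no entropic assumption will be needed. With $y=DS$ and $z=D\Omega$, substitution shows that Eqs.~\eqref{eq:BFK} are equivalent to
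\begin{gather}
y_s=\tfrac12J'e^{2\rho},\qquad z_s=\tfrac12H'e^{2\rho},\label{eq:wave}\\
2\mu Dy=y^2-z^2,\qquad 2\mu S_{ss}=S_s^2-\Omega_s^2.\label{eq:constraints}
\end{gather}
The constraints say that $\psi=e^{-S/2\mu}$ is convex along both families of light rays:
\begin{equation}
\label{eq:convex}
\psi_{vv}=(\Omega_v/2\mu)^2\psi,\qquad \psi_{ss}=(\Omega_s/2\mu)^2\psi .
\end{equation}

On a slice of constant $v$ we use the affine element $d\lambda=e^{2\rho}ds$ and the derivative $\partial_\lambda=e^{-2\rho}\partial_s$. Define
\begin{equation}
n=r_\lambda-1,\qquad a=y-\tfrac12J+M,\qquad w=y-z-\tfrac12(J-H).
\end{equation}
The conditions at past null infinity are that, as $s\to\infty$ on bounded intervals of $v$,
\begin{equation}
\label{eq:scri}
a,w\to0,\qquad r-s-\tfrac12v=O(s^{-1}),\qquad\rho=O(s^{-2}),\qquad n=O(s^{-4}).
\end{equation}
Equation~\eqref{eq:wave} then integrates to
\begin{equation}
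\label{eq:aw}
a=\tfrac12\int_s^\infty J'n\,d\lambda,\qquad w=\tfrac12\int_s^\infty(J-H)'n\,d\lambda .
\end{equation}
On the shell $n=a=w=0$. Hence $y=J/2-M$ and $Dr=\frac12-M/H$ there, in agreement with Eq.~(28) of Ref.~\cite{BFK2}.

Along an outgoing ray, the definitions and the first constraint give
\begin{gather}
Dr=\frac zH=\frac12-\frac{M-a+w}{H},\qquad 2\mu D\rho=w+(h^{-1}-1)(M-a+w),\label{eq:ray}\\
Da=\frac{wz}{\mu}+\frac{(y-z)^2}{2\mu}-\frac{J'(J-H)z}{2H(J+H)}.\label{eq:Da}
\end{gather}
Finally, introduce the outgoing flux $\theta=e^{-4\rho}(\rho_{ss}-\rho_s^2)$ and the mass function $m=H(\frac12-r_\lambda Dr)$. The second constraint, together with the $\lambda$-derivatives of $z=HDr$ and $2\mu D\rho=y-z/h$, yields
\begin{equation}
\label{eq:radial}
n=2\mu\int_s^\infty k\theta\,d\lambda,\qquad (Dr)_\lambda=-(k/h)'m,\qquad (D\rho)_\lambda=-\tfrac12k''h^{-3}m,\qquad m_\lambda=2\mu h\theta Dr .
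\end{equation}
Since $D(e^{4\rho}\theta)=e^{4\rho}(D\rho)_{\lambda\lambda}$ and $hh'=\mu k''$, the flux obeys
\begin{equation}
\label{eq:flux}
D(he^{4\rho}\theta)=-\tfrac12he^{4\rho}(k''h^{-3})'\,m\,(1+n),\qquad\theta|_{v=0}=0.
\end{equation}
This is the backreacted form of the amplification law of Ref.~\cite{ALS}. All coefficients in Eqs.~\eqref{eq:radial} and \eqref{eq:flux} are smooth at $r=0$.

\section{Global Evolution: No Horizon-Free End State above the Fold}
\label{sec:global}

\begin{proposition}
\label{prop:global}
Let $0<\mu<\mu_{\rm crit}$.
\begin{enumerate}
\item[(a)] For every $M$, Eqs.~\eqref{eq:BFK}, \eqref{eq:data} and \eqref{eq:scri} have a unique solution. It is smooth on the whole quadrant, with $0<r<\infty$ and $S_u<0$.
\item[(b)] An outgoing ray on which $y<0$ at one point has finite affine length.
\item[(c)] If $M>\Mc$, every ray with $J(s)<2M$ has finite affine length. No solution with $M\ge\Mc$ is horizon-free.
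\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $v_0$ and consider first $s\ge s_0$, $v\le v_0$. Treat $r$, $\rho$ and $\nu=e^{2\rho}n$ as independent unknowns, with $a$ and $w$ given by Eq.~\eqref{eq:aw}. They evolve by Eq.~\eqref{eq:ray} and
\[
D\nu=-\frac{H'}{H}\nu Dr-\frac{e^{2\rho}w}{\mu}+e^{2\rho}\Big[\frac{H'}{H^2}-\frac{h^{-1}-1}{\mu}\Big](M-a+w),
\]
where the bracket is $O(r^{-4})$. On the unit ball of the norm $\sup(s^{1/2}|r-s-v/2|+s|\rho|+s^3|\nu|)$ we have $a=O(s^{-2})$ and $w=O(s^{-4})$. Hence $Dr-\frac12$, $D\rho$ and $D\nu$ are $O(s^{-1})$, $O(s^{-2})$ and $O(s^{-4})$, and so are their Lipschitz constants. For large $s_0$, integration in $v$ is therefore a contraction, and its fixed point satisfies Eq.~\eqref{eq:scri}. Smoothness follows by differentiating the integral equations. The difference $r_s-e^{2\rho}-\nu$ obeys a homogeneous linear equation in $v$, so it vanishes and Eq.~\eqref{eq:wave} holds.

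By Eq.~\eqref{eq:wave} and $HH'=JJ'-\mu J''$, the residual of the $s$-constraint is independent of $v$, and that of the $v$-constraint is independent of $s$. The former vanishes on the shell. The latter vanishes at $s=\infty$, where both $Dy$ and $(y^2-z^2)/2\mu$ tend to $\frac14$.

On a rectangle $[s_1,s_0]\times[0,v_0]$ with $s_1>0$, Eq.~\eqref{eq:wave} is a Goursat problem whose right side is a smooth function of $(S,\Omega)\in\mathbb R^2$. It suffices to bound these two fields a priori. For large $s$ we have $S_s=Jr_s+2\mu\rho_s>0$, because $\rho_s$ is bounded by Eq.~\eqref{eq:radial}. Convexity of $\psi$ extends $S_s>0$ to all smaller $s$. Thus $S$ is bounded above on the rectangle.

It follows that $\Omega_{sv}=\frac12H'e^{(S-\Phi)/\mu}$ is bounded above: $H'<0$ near $r=0$, and elsewhere $H'$ is bounded and $\Phi$ is bounded below. Integrating toward smaller $s$ and larger $v$ bounds $\Omega$ from below, which keeps $r$ away from zero. Both right sides in Eq.~\eqref{eq:wave} are now bounded, and hence so are $S$ and $\Omega$.

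(b) By Eq.~\eqref{eq:convex}, $y$ stays negative to the future of the given point. Let $\Sigma\ge0$ be the decrease of $S$ from that point, and let $\Delta\Omega$ be the change of $\Omega$. With $\Sigma$ as parameter, the first constraint reads $2\mu\,d\ln|y|/d\Sigma=\Omega_\Sigma^2-1$. Using $2\mu\rho=S-\Phi$ and the Cauchy--Schwarz inequality,
\[
\ln\big(|y|e^{-2\rho}\big)={\rm const}+\frac1{2\mu}\int_0^\Sigma(1+\Omega_\Sigma)^2d\Sigma+\frac{\Phi-\Omega}{\mu}
\ \ge\ {\rm const}+\frac{(\Sigma+\Delta\Omega)^2}{2\mu\Sigma}+\frac{\Phi-\Omega}{\mu}.
\]
The function $(\Phi-\Omega)/\mu$ has derivative $-2k'/[k(1+h)]$. It is therefore minimal at $r_0$ and equals $-2\ln r+O(1)$ near $r=0$, where $|\Omega|=O(1/r)$. Hence $e^{(\Phi-\Omega)/\mu}\ge c\,[1+\min(\Omega,0)^2]$ for some $c>0$.

At each point, either $\Sigma+\Delta\Omega\ge\Sigma/2$ or $\Delta\Omega\le-\Sigma/2$. In both cases $|y|e^{-2\rho}\ge c'(1+\Sigma^2)$. The remaining affine length $\int e^{2\rho}|y|^{-1}d\Sigma$ is thus finite.

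(c) On the shell $y=J(s)/2-M$, so (b) gives the first claim. If $M=\Mc$, the ray $s=r_0$ starts with $y=0$, and convexity gives $y\le0$ afterward. Either (b) applies, or $y\equiv0$. In the latter case $z\equiv0$ and the ray stays at $r_0$.
\end{proof}

For $M>\Mc$, the boundary $v=\infty$ therefore contains a null segment at finite affine distance. This is a Cauchy horizon in the sense of Ref.~\cite{BFK2}; we do not determine whether the metric extends across it. The argument is insensitive to the signs of $r_u$ and $r_v$, so no sequence of black-to-white-hole transitions can avoid the conclusion.

\section{Fold-Point Scaling of the Threshold}
\label{sec:fold}

Below $\Mc$ we have $y>0$ on the entire shell, but $y$ can turn negative later. To decide when it does, write
\begin{equation}
M=\Mc-b\gamma\mu^2,\qquad b_*=j_{0,1}^2-1\simeq4.783,
\end{equation}
where $j_{0,1}$ is the first positive zero of the Bessel function $\mathcal J_0$.

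\begin{proposition}
\label{prop:threshold}
Let $b$ range over a compact set that does not contain $b_*$. For all sufficiently small $\mu$:
\begin{enumerate}
\item[(a)] if $b<b_*$, an interval of outgoing rays has finite affine length;
\item[(b)] if $b>b_*$, the solution is horizon-free;
\item[(c)] if $J'''(r_0)<0$, the solution contains an anti-trapped region, where $r_u>0$ and $r_v>0$.
\end{enumerate}
Consequently, the supremum of the masses with a horizon-free solution is
\begin{equation}
\label{eq:main}
\boxed{\;M_*(\mu)=\Mc-\big(j_{0,1}^2-1\big)\frac{J''(r_0)}{16\Mc^2}\,\mu^2+o(\mu^2).\;}
\end{equation}
\end{proposition}

The proof rests on a scaling limit in the variables
\begin{equation}
t=\gamma\mu v,\qquad \xi=2\Mc(r-r_0)/\mu .
\end{equation}
Dots denote $t$-derivatives. Let $B(t)$ solve
\begin{equation}
\label{eq:bessel}
\ddot B+qB=0,\qquad q=(b+1)e^{-2t},\qquad B(0)=0,\quad\dot B(0)=1 .
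\end{equation}
Let $\Gamma$ be the outgoing ray with label $s_\Gamma=r_0-\mu^{4/5}$.

\begin{proposition}
\label{prop:limit}
Let $\mu\to0$, with $b$ tending to a finite limit that we also call $b$.
\begin{enumerate}
\item[(a)] If $t>0$ and $\dot B>0$ on $[0,t]$, then on $\Gamma$ at time $t$
\[
\xi\to1-\frac{\dot B}{B},\qquad \frac{y}{\gamma\mu^2}-\xi^2\to q-1,\qquad\frac{z}{\gamma\mu^2}-(\xi-1)^2\to q .
\]
\item[(b)] If $B$ has a positive zero, the solution is horizon-free for small $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}(a,b), given Proposition~\ref{prop:limit}]
By compactness it suffices to consider sequences along which $b$ converges. The real function $\phi(t)=\mathcal J_0(\sqrt{b+1}\,e^{-t})$ solves $\ddot\phi+q\phi=0$ and tends to $1$ as $t\to\infty$.

If $b<b_*$, then $\phi>0$ on $[0,\infty)$, and $B=\phi(0)\phi(t)\int_0^t\phi^{-2}$ is positive for $t>0$. Since $B$ is either convex or concave, $\dot B>0$ throughout. Also $\dot B/B\sim1/t$ at large $t$. The limit of $y/\gamma\mu^2$ on $\Gamma$ is
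\[
(\dot B/B)^2-2\dot B/B+q\sim-2/t ,
\]
which is negative at a large fixed $t$. For small $\mu$, Proposition~\ref{prop:global}(b) then applies to $\Gamma$ and to its neighbors.

If $b>b_*$, then $\phi$ has a last zero $t'>0$, at which $\dot\phi>0$. Either $B$ vanishes somewhere in $(0,t']$, or the constant Wronskian $\dot B\phi-B\dot\phi$ is negative. In the second case $B/\phi\to-\infty$. In both cases $B$ has a positive zero, and Proposition~\ref{prop:limit}(b) applies.

Finally, fix $\epsilon>0$. Proposition~\ref{prop:global}(c) excludes horizon-free solutions for $b\le0$. For small $\mu$, part (a) excludes them for $0\le b\le b_*-\epsilon$, and part (b) provides one at $b_*+\epsilon$. This gives Eq.~\eqref{eq:main}.
\end{proof}

\section{Control of the Scaling Limit}
\label{sec:estimates}

This section proves Proposition~\ref{prop:limit} and Proposition~\ref{prop:threshold}(c). The solution exists by Proposition~\ref{prop:global}, so only estimates are needed. They must cover times of order $1/\mu$, over which the amplified flux changes $r_u$ nonperturbatively.

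\paragraph{Notation and bootstrap assumptions.}
Fix a unit of length, and put
\[
\jp r=1+r,\qquad\hat r=\min\big\{1,\sqrt{(r-r_0)^2+\mu^2}\big\},\qquad L=\ln(1/\mu),\qquad X=\mu^{7/8}.
\]
The same brackets and hats apply to other radii. Let $\chi=1$ for $s\le r_0$ and $\chi=0$ otherwise. We use $\asymp$ for equality up to bounded positive factors. On $[0,\infty)$ we have $f+\mu^2\asymp\hat r^2$ and $f'=O(\hat r\jp r^{-2})$.

Let $v_1\le\infty$ be the first time at which $r_\Gamma=r_0+X$. We call $\{s<s_\Gamma,\ v<v_1\}$ the \emph{strip}. There $r$ need not be monotonic in $s$, so we measure position by
\[
p=r_\Gamma-\ell,\qquad\ell=\int_s^{s_\Gamma}d\lambda .
\]
Off the strip we set $p=r$. On the shell $p=s$.

Fix $T>0$. In case (b) of Proposition~\ref{prop:limit}, take $T=t_0+1$, where $t_0$ is the first positive zero of $B$. Suppose that on an interval $[0,v_*)$ with $\gamma\mu\min(v_*,v_1)\le T$,
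\begin{gather}
|4D\rho-f'(p)|\le\sigma,\qquad|2Dp-f(p)|\le\hat p\jp p\,\sigma,\qquad\sigma\equiv(A\mu+\hat p/L)\jp p^{-3/2},\label{eq:B1}\\
|n|\le\mu L^2(1+\chi e^{-2\rho}),\qquad\qquad|m-M|\le1\ \text{ in the strip}.\label{eq:B2}
\end{gather}
We show that, for a large constant $A$ and small $\mu$, these bounds hold with their right sides halved. Constants $C,c$ may depend on $A$ and $T$. Constants $C_0,c_0$ depend only on $J$ and $b$.

\paragraph{Step 1: motion of the rays.}
Equation~\eqref{eq:B1} gives $|Dp|\le C\hat p^2$, and $Dp\ge c\hat p^2$ outside a throat $|p-r_0|\le C\mu$. For $v<v_1$, each ray thus moves outward, apart from a single stay in the throat of duration $O(1/\mu)$. Therefore
\[
\int\sigma\,dv\le C+C\int_0^\infty\sigma\hat p^{-2}dp\le C .
\]
Equation~\eqref{eq:B1} also gives $D\ln[e^{2\rho}/(f(p)+\mu^2)]=O(\sigma)$. Hence
\begin{equation}
\label{eq:redshift}
e^{2\rho}\asymp\hat p^2/\hat s^2 .
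\end{equation}
Inserting this in Eq.~\eqref{eq:B2}, we find
\begin{equation}
\label{eq:nsmall}
|n|\le C\mu^{3/5}L^2\ \text{ for }s\ge s_\Gamma,\qquad |r-p|\le\int_s^{s_\Gamma}|n|\,d\lambda\le C\mu L^2\ \text{ in the strip}.
\end{equation}

In the strip, Eq.~\eqref{eq:redshift} implies $\int_p^{r_\Gamma}\hat p'^{-2}dp'\le C\int_0^{s_\Gamma}\hat s^{-2}ds\le C\mu^{-4/5}$. If $|r_\Gamma-r_0|\le X$, this is much smaller than $1/\hat r_\Gamma$, which forces $\ell=o(\hat r_\Gamma)$. If $r_\Gamma\le r_0$, then $r_0-p=(r_0-r_\Gamma)+\ell$. Thus
\begin{equation}
\label{eq:thin}
\hat r_\Gamma+\ell\le C_0\hat p,\qquad\text{and}\qquad\ell\le C\mu^{-4/5}\hat r_\Gamma^2\ \text{ when }|r_\Gamma-r_0|\le X .
\end{equation}
At $v_1$, therefore, $p$ jumps by $o(X)$ and all rays have $r\ge r_0+X/2$. They move outward from then on, and Eqs.~\eqref{eq:redshift} and \eqref{eq:nsmall} persist.

Before $v_1$ we have $p_\lambda=1+o(1)$. After $v_1$, Eq.~\eqref{eq:B2} and $\mu L^2\ll X$ give $p(s')-r_0\asymp p(s)-r_0+\int_s^{s'}d\lambda$ for $s'>s$. In both periods we may therefore estimate integrals of powers of $\hat p$ and $\jp p$ over a slice by replacing $d\lambda$ with $dp$.

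We also need, on each slice,
\begin{equation}
\label{eq:order}
\hat s'/\hat p(s')\le C\big[1+\hat s/\hat p(s)\big]\qquad(s\le s'\le r_0).
\end{equation}
If $p(s)\ge r_0$, this follows from $\hat p(s')\ge c\hat p(s)$. Otherwise the motion of the ray $s$ gives $v\le C/\hat p(s)$, while $|D(1/\hat p)|\le C$ gives $1/\hat p(s')\le1/\hat s'+Cv$. These two bounds imply Eq.~\eqref{eq:order}.

\paragraph{Step 2: the outgoing flux.}
Off the strip, $r\ge r_0/2$ and $r_\lambda Dr$ is bounded. Hence $|m|\le C\jp p$ everywhere. Since $(k''h^{-3})'=O(\jp r^{-4})$, Eqs.~\eqref{eq:flux} and \eqref{eq:redshift} give
\begin{equation}
\label{eq:theta}
\hat p^4|\theta|\le C\int_0^v\big(\hat p^4+\chi\hat s^2\hat p^2\big)\jp p^{-3}dv\le C\jp s^{-2}\big(\hat p^3+\chi\hat s^3\big).
\end{equation}
Insert this in $n=2\mu\int k\theta\,d\lambda$. For the first term of Eq.~\eqref{eq:theta}, the range $p\le1/\mu$ contributes at most $C\mu L$. Any range $p\ge R\ge r_0+1$ contributes at most $C\mu R^{-1}\int\jp s^{-2}\hat s^{-2}ds\le C/R$. The second term contributes at most
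\[
C\mu\jp p^{-1}\int_s^{r_0}\Big(\frac{\hat s'}{\hat p(s')}\Big)^2\frac{ds'}{\hat s'},
\]
to which Eq.~\eqref{eq:order} applies. Altogether,
\begin{equation}
\label{eq:n}
|n|\le C\min\{\mu L,\jp p^{-1}\}+C\chi\,\mu L\jp p^{-1}e^{-2\rho}.
\end{equation}
This improves the bound on $n$ in Eq.~\eqref{eq:B2}.

Off the strip $|(J-H)'|\le C\mu\jp r^{-2}$, so Eq.~\eqref{eq:aw} gives $|w|\le C\mu\min\{\mu L,(\mu L)^{1/2}\jp r^{-3/2}\}$. In particular,
\begin{equation}
\label{eq:wfar}
|w|\le\mu^{11/10}\,\hat r\jp r^{-3/2}\qquad\text{off the strip, where }r\ge r_0+X/2 .
\end{equation}

\paragraph{Step 3: matching to the throat.}
Let $\mathcal Z=\{s\ge s_\Gamma,\ |r-r_0|\le\mu^{4/5}\}$. For $s\ge s_\Gamma$, Eq.~\eqref{eq:nsmall} allows us to use $r$ as a coordinate on each slice. Integrating Eq.~\eqref{eq:aw} by parts gives
\begin{equation}
\label{eq:wparts}
w=-\frac{(J-H)n}{2(1+n)}+\mu\int_r^\infty\frac{(1-h)\theta}{(1+n)^3}\,dr' .
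\end{equation}
In $\mathcal Z$ the first term is $o(\mu^2)$. In the integral, $(1-h)/\mu=[1+O(\mu)]f'/2\Mc$. By Eq.~\eqref{eq:theta}, the ranges $r'<r_0+\epsilon$ and $r'>1/\epsilon$ contribute at most $C\mu^2(\epsilon+\mu^{3/5})$ to $w$.

On any compact range of radii above $r_0$, Eq.~\eqref{eq:B1} gives $2Dr\to f$ and $4D\rho\to f'$, and hence $m\to\Mc$. Along a ray in this range, Eq.~\eqref{eq:flux} thus becomes $d(f^2\theta)/dr=\frac12ff'''$ in the limit. The flux accumulated before the ray reaches $r_0+\epsilon'$ contributes $O(\epsilon'^3)$ to $f^2\theta$, by Eq.~\eqref{eq:theta}. Letting $\epsilon'$ and $\epsilon$ tend to zero after $\mu$, we obtain, uniformly in $\mathcal Z$,
\begin{equation}
\label{eq:wlimit}
\frac w{\mu^2}=\frac1{4\Mc}\int_{r_0}^\infty\frac{f'(r')}{f(r')^2}\Big[\int_{\max(s',r_0)}^{r'}ff'''\,dr''\Big]dr'+o(1).
\end{equation}
Here $s'$ labels the ray through the point $(v,r')$.

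Since $f'>0$ above $r_0$ and $\int_r^\infty f'/f^2=1/f-1$, the double integral is dominated by $\int_{r_0}^\infty|f'''|$. At fixed $t>0$ we have $v\to\infty$, so $\max(s',r_0)\to r_0$ for each $r'$. The double integral then tends to
\[
\int_{r_0}^\infty(1-f)f'''\,dr=-f''(r_0)-\big[ff''-\tfrac12f'^2\big]_{r_0}^\infty=-f''(r_0)=-8\Mc\gamma .
\]
Writing $w=-\gamma\mu^2\delta$, we have shown that in $\mathcal Z$
\begin{equation}
\label{eq:delta}
|\delta|\le C_0,\qquad\delta\to2\ \text{ uniformly for $t$ bounded away from zero}.
\end{equation}
On the shell $\delta=0$. Its change to $2$ is the matching correction produced by the region outside the throat.

Let $\Lambda\ge2$ be a constant fixed in Step 4, and let $t_\Lambda$ be the first time at which $\Gamma$ reaches $\xi=\Lambda$. For $t\le t_\Lambda$, let $\alpha(t)$ and $\zeta(t)\in[0,\Lambda]$ be the values of $b+a/\gamma\mu^2$ and $\xi$ at the point $r=\max(r_0,r_\Gamma)$. By Eqs.~\eqref{eq:aw} and \eqref{eq:nsmall}, $a$ varies by $O(\mu^{11/5}L^2)=o(\mu^2)$ across a slice of $\mathcal Z$. Taylor expansion of $J$ and $H$, with remainder $O(\mu^{12/5})$, gives throughout $\mathcal Z$
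\begin{equation}
\label{eq:yz}
\frac y{\gamma\mu^2}=\xi^2+\alpha+o(1),\qquad\frac z{\gamma\mu^2}=\xi^2-2\xi+\alpha+\delta+o(1).
\end{equation}
Because $a_\lambda=-\frac12J'n$ vanishes at $r_0$, the rate of change of $a$ at our chosen point is $Da$, whether the point sits at $r_0$ or follows $\Gamma$. Equation~\eqref{eq:Da} becomes
\[
\dot\alpha=(2-\delta)\zeta^2-\delta\alpha-\tfrac12\delta^2+o(1)(1+|\alpha|),\qquad\alpha(0)=b .
\]
By Eq.~\eqref{eq:delta} and Gr\"onwall's inequality, $\alpha$ converges uniformly to the solution of $\dot\alpha=-2\alpha-2$, which is $q-1$. In particular $|a|\le C_0\mu^2$ in $\mathcal Z$ for $t\le t_\Lambda$.

Along $\Gamma$, the equation $Dr=z/H$ now reads
\[
\dot\xi=(\xi-1)^2+q_\mu(t),\qquad\xi(0)=-2\Mc\mu^{-1/5},
\]
where $q_\mu$ is bounded and tends to $q$ for each $t>0$. Thus $\xi=1-\dot B_\mu/B_\mu$, where $\ddot B_\mu+q_\mu B_\mu=0$, $\dot B_\mu(0)=1$ and $B_\mu(0)\to0$. It follows that $B_\mu\to B$ in $C^1$. While $\dot B>0$, the ray stays below $\xi=\Lambda$, and Eq.~\eqref{eq:yz} gives the limits in Proposition~\ref{prop:limit}(a). If $B$ vanishes at $t_0$, then $\Gamma$ reaches $\xi=\Lambda$ before $t_0$.

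\paragraph{Step 4: escape from the throat.}
Put $\tau=\mu+\mu^{1/10}\hat r$. Equations~\eqref{eq:wfar} and \eqref{eq:delta} give $|w|\le C_0\mu\tau\jp r^{-3/2}$ everywhere off the strip. We claim that there also
\begin{equation}
\label{eq:a}
|a|\le C_1\,\hat r\tau\jp r^{1/2},
\end{equation}
with $C_1$ independent of $A$ and $\Lambda$. Step 3 covers the points with $\xi\le\Lambda$ and $t\le t_\Lambda$. Consider the future of a point on a ray, for three kinds of starting point:
\begin{itemize}
\item on the shell with $\xi\ge\Lambda$, where $a=0$;
\item at $\xi=\Lambda$ with $t\le t_\Lambda$ and $s\ge s_\Gamma$, where $|a|\le C_0\mu^2$;
\item at $v=v_1$ with $s<s_\Gamma$, where $|a-a_\Gamma|\le CX\mu L^2=o(\hat r\tau)$ by Eqs.~\eqref{eq:aw} and \eqref{eq:nsmall}. Here $a_\Gamma$ is controlled by the second case.
\end{itemize}
As long as Eq.~\eqref{eq:a} holds on such a segment, and $\Lambda$ is large compared with $C_1$, we have
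\[
z=\tfrac12H-M+a-w\ge c_0\hat r^2\jp r,\qquad|y-z|\le C_0\mu\hat r\jp r^{-1}.
\]
The ray thus moves outward, and Eq.~\eqref{eq:Da} gives
\[
|da/dr|=H|Da|/z\le C_0\tau\jp r^{-1/2},
\]
with $C_0$ independent of $C_1$. Integration improves Eq.~\eqref{eq:a} if $C_1$ is large. We fix $C_1$ first and then $\Lambda$. Since these segments never return to $\xi<\Lambda$, they cover all remaining points off the strip, and the claim follows.

The passage of $\Gamma$ from $\xi=\Lambda$ to $r_0+X$ takes a scaled time at most $C_0/\Lambda$, which we may take to be less than $\frac12$. In case (b), therefore, $\gamma\mu\min(v_*,v_1)\le T-\frac12$.

Substituting the bounds on $a$ and $w$ in Eq.~\eqref{eq:ray}, and using $(h^{-1}-1)/\mu=-k'+O(\mu k'^2)$, we get
\begin{equation}
\label{eq:improved}
|4D\rho-f'(r)|\le C_0\tau\jp r^{-3/2},\qquad|2Dr-f(r)|\le C_0\hat r\tau\jp r^{-1/2}.
\end{equation}
For large $A$ this improves Eq.~\eqref{eq:B1} off the strip. It applies also at $v=v_1$, where the definition of $p$ changes.

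\paragraph{Step 5: the strip.}
By Eq.~\eqref{eq:nsmall}, $|(k/h)'(r)|\le CL^2\hat p$ in the strip. Equations~\eqref{eq:radial} and \eqref{eq:thin} then give
\begin{equation}
\label{eq:Vstrip}
|Dr-Dr_\Gamma|\le CL^2\hat p\,\ell,\qquad|Dr|\le CL^2\hat p^2 .
\end{equation}
On $\Gamma$ we have $m=M-a+w-HnDr=M+O(\mu)$. The equation for $m_\lambda$, with Eq.~\eqref{eq:theta}, yields
\[
|m-M|\le C\mu+C\mu L^2\int_s^{s_\Gamma}(\hat p\,d\lambda+\hat s\,ds)\le C\mu L^2 .
\]
This improves the remaining bound in Eq.~\eqref{eq:B2}. It also shows that $4(D\rho)_\lambda=f''(p)+O(\mu L^2)$. In the strip $p_\lambda=1$ and $(Dp)_\lambda=2D\rho$. Integrating twice from $\Gamma$, where Eq.~\eqref{eq:improved} holds, gives
\[
|4D\rho-f'(p)|\le C_0\tau_\Gamma+C\mu L^2\ell,\qquad|2Dp-f(p)|\le C_0\tau_\Gamma(\hat r_\Gamma+\ell)+C\mu L^2\ell^2 .
\]
By Eq.~\eqref{eq:thin}, this improves Eq.~\eqref{eq:B1} in the strip.

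\paragraph{Completion of the proof.}
Equations~\eqref{eq:B1} and \eqref{eq:B2} hold with room at $v=0$, where $n=a=w=0$ and $m=M$. By Eq.~\eqref{eq:scri}, they also hold for large $s$ on any bounded time interval. The estimates on a ray involve only $\Gamma$ and rays of larger $s$. We may thus restrict to $s\ge s_{\min}$ for any $s_{\min}\in(0,s_\Gamma)$, with constants independent of $s_{\min}$.

Continuity in $v$ now extends the bounds to all $t\le T$, so Step 3 proves Proposition~\ref{prop:limit}(a). In case (b), $v_1$ is reached before the time limit, and the bounds extend to all $v$. After $v_1$ every ray obeys $Dr\ge c\hat r^2$, so $r\to\infty$. By Eq.~\eqref{eq:redshift}, $e^{2\rho}$ is bounded below along it, so its affine length is infinite. This proves Proposition~\ref{prop:limit}(b).\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:threshold}(c).}
Fix a small $t>0$ such that $\dot B>0$ on $[0,t]$ and $(\dot B/B)^2+q>0$ at $t$. At this time $\hat r_\Gamma\asymp\mu$ and $Dr_\Gamma\ge c\mu^2$. Equation~\eqref{eq:thin} gives $\ell\le C\mu^{6/5}$. By Eq.~\eqref{eq:Vstrip}, $Dr>0$ across the whole strip.

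Since $f'''(r_0)=J'''(r_0)/2\Mc<0$, we can choose $\epsilon>0$ with $f'''<0$ on $|r-r_0|\le2\epsilon$. A ray with $r_0-\epsilon\le s\le s_\Gamma$ has remained in this range, so the coefficient $-\frac12h(k''h^{-3})'m$ in Eq.~\eqref{eq:flux} lies between two negative constants. The ray has moved from $\hat p=\hat s$ to $\hat p\asymp\mu\ll\hat s$. Hence
\[
\int\hat p^4dv\ge c\hat s^3,\qquad\int\hat p^4|n|\,dv\le C\mu L^2\hat s^3,
\]
and Eq.~\eqref{eq:flux} gives $\theta\le-c\hat s^3/\mu^4$. By Eq.~\eqref{eq:radial}, at $s=r_0-\epsilon$,
\[
n\le o(1)-\frac c\mu\int_{r_0-\epsilon}^{s_\Gamma}\hat s\,ds\ \longrightarrow\ -\infty .
\]
Thus $r_s<0$, that is $r_u>0$, at a point where $r_v>0$.\hfill$\square$

\section{Two Metric Families and Comparison with the Cascade Picture}
\label{sec:examples}

For Bardeen, $r_0=\sqrt2\,g$ and $J''(r_0)=\sqrt3/g$. For the Hayward-type core $J=r+l^3/r^2$ of Ref.~\cite{BFK2}, $r_0=2^{1/3}l$ and $J''(r_0)=3/r_0$. Equation~\eqref{eq:main} gives
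\begin{align}
\text{Bardeen:}\quad M_*&=\frac{3\sqrt3}{4}\,g-\frac{\sqrt3\,(j_{0,1}^2-1)}{27}\,\frac{\mu^2}{g^3}+o(\mu^2),\\
\text{Hayward-type:}\quad M_*&=\frac{3}{2^{5/3}}\,l-\frac{j_{0,1}^2-1}{6}\,\frac{\mu^2}{l^3}+o(\mu^2).
\end{align}
Both have $J'''(r_0)<0$, so both form anti-trapped regions. The Hayward metric used in Ref.~\cite{Hoang} has a mass-dependent $J$ and is outside the present class.

\paragraph{Trapping versus escape.}
The shell crosses trapped surfaces exactly when $2M>\min H=2\Mc-2\gamma\mu^2+o(\mu^2)$, which is the condition $b<1$ in the limit. Since $1<b_*$, at weak coupling \emph{no shell that becomes trapped has a horizon-free future}. For $1<b<b_*$ the shell is never trapped, and incomplete rays appear nonetheless. The reason is visible in Eq.~\eqref{eq:bessel}. The quantity $q$ measures how far the throat is from extremality, and it decays on the same timescale that light needs to cross the throat. The last rays get through if $\sqrt{q(0)}>j_{0,1}$, and fail if $\sqrt{q(0)}<j_{0,1}$.

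\paragraph{The fold law with backreaction.}
For $b<-1$ and fixed $t>0$, Eq.~\eqref{eq:yz} places the marginally trapped surfaces at $\xi=1\pm\sqrt{-q}$ in the limit. This is the square-root splitting of Ref.~\cite{Hoang}, now with a derived time dependence, $q\propto e^{-2\gamma\mu v}$. The same law holds on the superextremal side, and it contains no closure parameters.

\paragraph{Existing simulations.}
The BFK run with $M=1.33g$ and $\mu=0.5g^2$~\cite{BFK2} lies above $\Mc\simeq1.299g$. By Proposition~\ref{prop:global}, its exact solution has incomplete outgoing rays. The disappearance of the trapped region seen there therefore does not imply the absence of a Cauchy horizon. Their runs with $M=1.13g$ and $M=0.77g$, the latter showing several transitions, are below $\Mc$ and strongly coupled. Our results do not decide their end states.

\section{Conclusions}
\label{sec:conclusions}

In the self-consistent Polyakov model of regular black hole collapse, no cascade that starts at or above the extremal mass ends in a horizon-free spacetime. This holds for every subcritical coupling, although the evolution is smooth at all finite advanced times. At weak coupling the largest horizon-free masses are given by Eq.~\eqref{eq:main}. The coefficient depends on the core only through $J(r_0)$ and $J''(r_0)$, and the factor $j_{0,1}^2-1$ is the same for all cores in the class.

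The results concern a thin null shell in two-dimensional dilaton gravity. They omit backscattering and higher multipoles, and they do not cover Bardeen's metric realized through nonlinear electrodynamics in four dimensions. Quantum fluctuations of the throat, which also affect extremal thresholds~\cite{LR}, are neglected. They are expected to matter at mass gaps of order $\hbar^2/g^3$, so the shift $\propto N^2\hbar^2/g^3$ should be read at large $N$.

Within the model, three questions remain: the number of sign changes of the classical expansions, the regularity of the null boundary reached by the incomplete rays, and the threshold at strong coupling. For the last of these, Proposition~\ref{prop:global}(b) gives simulations a finite-time test. Once $\partial_v(\Phi+2\mu\rho)$ is negative at a single point, the end state cannot be horizon-free.

\begin{thebibliography}{99}
\bibitem{Bardeen} J.~M.~Bardeen, in \emph{Proceedings of GR5} (Tbilisi, 1968).
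\bibitem{Hayward} S.~A.~Hayward, Phys.\ Rev.\ Lett.\ \textbf{96}, 031103 (2006).
\bibitem{PI} E.~Poisson and W.~Israel, Phys.\ Rev.\ D \textbf{41}, 1796 (1990).
\bibitem{BBCG} C.~Barcel\'o, V.~Boyanov, R.~Carballo-Rubio and L.~J.~Garay, \emph{Black hole inner horizon evaporation in semiclassical gravity}, arXiv:2011.07331.
\bibitem{CDLV} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati and M.~Visser, \emph{Semiclassical regularity of compact trapped regions}, arXiv:2607.03916.
\bibitem{BFK1} J.~Barenboim, A.~V.~Frolov and G.~Kunstatter, \emph{No drama in 2D black hole evaporation}, arXiv:2405.13373.
\bibitem{BFK2} J.~Barenboim, A.~V.~Frolov and G.~Kunstatter, \emph{Evaporation of regular black holes in 2D dilaton gravity}, arXiv:2503.03191.
\bibitem{BHS} V.~Boyanov, D.~Hilditch and A.~Semi\~ao, \emph{Semiclassical evolution of a dynamically formed spherical black hole with an inner horizon}, arXiv:2506.04845.
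\bibitem{ALS} J.~Arrechea, S.~Liberati and M.~Spadafora, \emph{Semiclassical black hole--white hole transitions: an analytical treatment}, arXiv:2608.03538.
\bibitem{Hoang} Hoang Van Quyet, \emph{Fold-point scaling and phenomenological cascade closures in regular black hole spacetimes}, arXiv:2609.17587.
\bibitem{LO} D.~A.~Lowe and M.~O'Loughlin, \emph{Nonsingular black hole evaporation and ``stable'' remnants}, arXiv:hep-th/9305125.
\bibitem{Easson} D.~A.~Easson, \emph{Anomaly-driven evaporation endpoints of a two-dimensional regular black hole}, arXiv:2606.09983.
\bibitem{Wall} A.~C.~Wall, \emph{The generalized second law implies a quantum singularity theorem}, arXiv:1010.5513.
\bibitem{EN} N.~Engelhardt and I.~Nagar, \emph{A quantum singularity theorem for the evaporating black hole}, arXiv:2605.05326.
\bibitem{DF} F.~Di~Filippo, \emph{A singularity theorem for quasi-topological gravities}, arXiv:2611.02190.
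\bibitem{BC} A.~Bilal and C.~Callan, \emph{Liouville models of black hole evaporation}, arXiv:hep-th/9205089.
\bibitem{RST} J.~G.~Russo, L.~Susskind and L.~Thorlacius, Phys.\ Rev.\ D \textbf{46}, 3444 (1992).
\bibitem{SM} A.~Shahbazi-Moghaddam, \emph{Restricted quantum focusing}, arXiv:2212.03881.
\bibitem{Franken} V.~Franken \emph{et al.}, \emph{Tests of restricted quantum focusing and a new CFT bound}, arXiv:2510.13961.
\bibitem{FNN} A.~Fabbri, D.~J.~Navarro and J.~Navarro-Salas, \emph{Quantum evolution of near-extremal Reissner--Nordstr\"om black holes}, arXiv:hep-th/0006035.
\bibitem{EMV} J.~Engels\"oy, T.~G.~Mertens and H.~Verlinde, \emph{An investigation of AdS$_2$ backreaction and holography}, arXiv:1606.03438.
\bibitem{AEMM} A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, \emph{The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole}, arXiv:1905.08762.
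\bibitem{LR} H.~Lange and H.~S.~Reall, \emph{Quantum critical collapse to an extremal black hole}, arXiv:2611.33264.
\end{thebibliography}

\end{document}
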